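\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\vb}{\overline{v}}
\newcommand{\bb}{\overline{b}}

\begin{document}
\title{Disclosure in group contests with additive investment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We analyze all-pay contests among groups of $m$ players with independent private values and endogenous entry, in which a group's performance is the sum of its members' investments. With two groups and no disclosure, we find the large-group behavior of every symmetric equilibrium. For a regular value distribution and a moderate outside option, aggregate investment is asymptotic to an explicit multiple of $m^{1/4}$. Under within-group disclosure it stays bounded, which refutes a conjecture of Boosey, Brookins and Ryvkin. With three or more groups the power law disappears: Investment in every symmetric equilibrium is $O(\log^3 m)$. Finally, for two groups with full entry, we find a disclosure policy that is asymptotically optimal among all information structures. It tells each player only whether the race is close, and it yields investment asymptotic to $m\,\E(v^2)/\vb$, where $\vb$ is the highest possible value.
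\end{abstract}

\section{Introduction}

In many contests between groups, what counts is the sum of what the members put in. Supporters of a ballot measure pool their donations, firms in an industry combine their lobbying expenditures, and a sales team is judged by its total. A member usually knows what winning is worth to her, but not what it is worth to anyone else. An organizer who has this information must decide how much of it to share.

Boosey, Brookins and Ryvkin (2025; henceforth BBR) address this question for an all-pay auction in which each group is represented by its best shot. They prove that \textbf{within-group disclosure} (WD) of values produces more investment than \textbf{no disclosure} (ND), whereas \textbf{full disclosure} (FD) can go either way. For additive investment, they point out that no method is known for solving the ND game. On the basis of simulations with two groups of two players, they conjecture that WD still dominates ND (BBR, Section 6.2).

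In this paper, we show that the additive game always has a symmetric equilibrium, and we obtain three results for large groups.

First, suppose there are two groups of size $m$, values have a continuous positive density $f$ at their upper bound $\vb$, and the outside option is below $\vb/2$. Then expected aggregate investment in \emph{every} symmetric ND equilibrium satisfies
\[
B_{\rm N}\sim\frac{2\vb}{3\sqrt{\pi}}\,\bigl(2\vb f(\vb)\,m\bigr)^{1/4}.
\]
We also obtain the limiting bidding function. In BBR's equilibria under WD and FD, investment never exceeds $\vb$. Their conjecture therefore fails by an unbounded factor. Disclosure identifies a leader on whom everyone else can free ride. Concealment keeps about $\sqrt m$ members investing, and with an additive technology none of their investment is wasted.

Second, this growth is special to two groups. With three or more, investment in every symmetric ND equilibrium is at most of order $\log^3m$. Thus, admitting a third large group eliminates almost all investment. Each of three groups is an underdog, and an underdog's returns to small contributions are increasing.

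Third, we solve the principal's problem over all disclosure policies when two large groups compete. The maximum is asymptotic to $m\,\E(v^2)/\vb$, so all three standard policies capture a vanishing share of what is attainable.

The main difficulty is that the noise a player faces consists entirely of other players' equilibrium bids. We cannot assume that it is smooth, let alone normal. Our proofs derive the required regularity from the players' incentive constraints.

Section \ref{s:lit} discusses earlier work and Section \ref{s:model} sets up the model. Sections \ref{s:two} and \ref{s:three} treat two groups and more than two groups, respectively. Section \ref{s:ext} contains two extensions on entry, and Section \ref{s:conc} lists what remains open. Proofs of the propositions are in Appendix \ref{s:app}.

\section{Related literature}\label{s:lit}

In the classical theory of contests for a group-specific public good, with additive investment and linear costs, group size is irrelevant and only the members with the highest value invest (Katz et al., 1990; Baik, 1993). Baik et al.\ (2001) study the all-pay version, and Topolyan (2014) constructs mixed equilibria with several active members. These papers assume complete information.

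With private values, all-pay group contests have been solved for best-shot aggregation (Barbieri and Malueg, 2016; BBR) and weakest-link aggregation (Barbieri et al., 2019). In both cases performance is an order statistic, and equilibrium reduces to a differential equation. Eliaz and Wu (2018) allow additive performance, but teammates share a single value. Brookins and Ryvkin (2016) prove existence for lottery contests. We are not aware of an earlier characterization for additive all-pay contests with individually private values.

Our mechanism is related to pivotal voting (Palfrey and Rosenthal, 1985), except that players choose the size of their votes. The bound (\ref{bessel}) on individual influence is a standard one, in the spirit of Al-Najjar and Smorodinsky (2000). Our design problem follows Bergemann and Morris (2016); for persuasion in contests among individuals, see Zhang and Zhou (2016). The idea that correlated recommendations sustain mass participation by keeping a race close appears in Pogorelskiy's (2014) study of turnout. Here investments are continuous, so exact ties cannot be used for this purpose.

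Finally, Lemma \ref{l:slow} is related to bounds on the distance between successive convolutions (see G\"otze and Zaitsev, 2018). We need a relative rather than an absolute error bound. Its proof uses the entropy argument of Csisz\'ar (1984) and the familiar device of applying Markov's polynomial inequality on a grid.

\section{Model setup}\label{s:model}

The contest involves $n\ge2$ groups of $m\ge2$ risk-neutral players. Player $j$ in group $i$ privately observes her value $v_{ij}$. Values are i.i.d.\ with a continuous cdf $F$ whose support is $[\underline v,\vb]$, where $0\le\underline v<\vb<\infty$.

Each player either takes an outside option $\omega\in[0,\vb)$ or enters. Entrants then choose and pay investments, or bids, $x_{ij}\ge0$. The performance $X_i$ of group $i$ is the sum of its entrants' bids. Among groups with at least one entrant, the one with the highest performance wins, with ties broken uniformly. Each entrant in that group receives her value.

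\paragraph{Information disclosure} Before bidding, an entrant learns nothing under ND, the values of her own group's entrants under WD, and the values of all entrants under FD. Section \ref{s:opt} allows arbitrary signals.

\paragraph{The principal's objective} The principal maximizes expected aggregate investment $B=\E\sum_iX_i$. We write $B_{\rm N}$, $B_{\rm W}$ and $B_{\rm F}$ for its value under the three policies.

\paragraph{Analysis} Under ND, we consider equilibria in which all players use the same strategy. Looking only at monotone cutoff strategies entails no further restriction.

\begin{proposition}\label{p:exist}
The ND game has a symmetric equilibrium. Every symmetric equilibrium, pure or mixed, agrees for almost all types with one in which players enter if and only if $v\ge v^*$, for some $v^*<\vb$, and use a strictly increasing bidding function $b_{\rm N}$.
\end{proposition}

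We always use this version, in which every type best responds. Limits are taken as $m\to\infty$ with $n$, $F$ and $\omega$ fixed, and $a_m\sim a'_m$ means $a_m/a'_m\to1$. For the asymptotic results on ND, we assume that for some $\alpha,\lambda>0$,
\begin{equation}\label{tail}
1-F\bigl(\vb(1-y)\bigr)\sim\lambda y^{\alpha}\qquad\text{as }y\downarrow0.
\end{equation}
A density that is continuous and positive at $\vb$ gives $\alpha=1$ and $\lambda=\vb f(\vb)$.

\section{Contests between two groups ($n=2$)}\label{s:two}

\subsection{Within-group and full disclosure}

Under WD and FD, we follow BBR in selecting the equilibrium in which only each group's \emph{leader}, its entrant with the highest value, may bid a positive amount.\footnote{Under WD, this is automatic in any equilibrium that is pure and symmetric across groups. Let $W(x)$ be the probability that performance $x$ wins. If a non-leader with value $v$ bids a positive amount and the leader's value is $v'>v$, then the group's performance is a strict local maximizer of $W(x)-cx$ for any rational $c\in(1/v',1/v)$. There are countably many such points. None has positive probability, because a common atom would make slight overbidding profitable.} An entrant can secure a nonnegative payoff by bidding zero, so $\E x_{ij}\le\vb\,\PP(x_{ij}>0,\ i\text{ wins})$. At most one of these events occurs. Hence, for all $n$ and $m$,
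\begin{equation}\label{bench}
B_{\rm W}\le\vb,\qquad B_{\rm F}\le\vb .
\end{equation}

\subsection{No disclosure}

An informal calculation suggests what to expect. Set $\vb=1$ and suppose that the margin $X_1-X_2$ has an approximately normal density $g$. An active player chooses her bid $b$ so that $g(b)=1/v$. If only types near $1$ are active, then $g(0)=1+\varepsilon$ for a small $\varepsilon$. This fixes the variance of the margin at about $1/(2\pi)$ and gives $g(b)\approx1+\varepsilon-\pi b^2$. Therefore $\pi b^2\approx(\varepsilon-(1-v))_+$. These bids must generate the assumed variance, $2m\,\E b^2\approx1/(2\pi)$, which requires $\varepsilon$ to be close to
\begin{equation}\label{eps}
\varepsilon_m=\left(\frac{\alpha+1}{4\lambda m}\right)^{1/(\alpha+1)} .
\end{equation}
Our first main result is that every symmetric equilibrium behaves this way. Its proof makes none of the assumptions used in this calculation.

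\begin{proposition}\label{p:two}
Suppose $n=2$, $\omega<\vb/2$, and (\ref{tail}) holds. Along any sequence of symmetric ND equilibria:

\noindent(i) For every $u>0$,
\[
\frac{b_{\rm N}\bigl(\vb(1-u\varepsilon_m)\bigr)}{\vb\sqrt{\varepsilon_m}}\to\sqrt{\frac{(1-u)_+}{\pi}} .
\]
(ii) $X_i-\E X_i$ converges in distribution to $N\bigl(0,\vb^2/(4\pi)\bigr)$.

\noindent(iii) Expected aggregate investment satisfies
\[
B_{\rm N}\sim\vb\,\frac{\Gamma(\alpha+2)}{4\,\Gamma(\alpha+3/2)}\left(\frac{4\lambda m}{\alpha+1}\right)^{1/(2\alpha+2)} .
\]
\end{proposition}

Incentives determine the \emph{variance} of a group's performance, since the variance governs the chance of being pivotal. In a larger group, the same variance comes from more members making smaller bids. The sum of the squared bids stays constant while the sum of the bids diverges. Combining part (iii) with (\ref{bench}) gives the following.

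\begin{corollary}
Under the assumptions of Proposition \ref{p:two}, no disclosure yields more investment than both within-group and full disclosure for all sufficiently large $m$. Moreover, $B_{\rm W}/B_{\rm N}\to0$ and $B_{\rm F}/B_{\rm N}\to0$.
\end{corollary}

\subsection{Optimal disclosure}\label{s:opt}

Now assume that everyone participates. The principal observes all values and commits to sending each player a private signal. Signals may be random and correlated, and players still know their own values. Let $B^*$ be the supremum of $B$ over all such policies and all their equilibria, symmetric or not.

Suppose the principal could make the margin $D=X_1-X_2$ uniform on $[-\vb/2,\vb/2]$. She could then tell a player with value $v$ only whether $|D|\le v/2$. A player who hears that it is assigns density $1/v$ to the margin and is willing to bid $v/2$. A player who hears that it is not bids zero. Type $v$ then invests $v^2/(2\vb)$ on average.

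Of course, the margin must itself result from the bids. We show that a vanishing fraction of the players can be induced to generate it exactly, and that no other policy does better to first order.

\begin{proposition}\label{p:opt}
Suppose $n=2$ and there is full entry. Then $B^*\sim m\,\E(v^2)/\vb$. This rate is attained by a policy under which, with probability tending to one, all but $o(m)$ players are told only whether $|X_1-X_2|\le v_{ij}/2$.
\end{proposition}

The highest types limit how often the race can be close, because otherwise they would bid more. This limits how often lower types can be persuaded to invest, which explains the factor $v/\vb$.

\begin{example}
Let $F$ be uniform on $[0,1]$ and $\omega=0$. Then $B_{\rm W},B_{\rm F}\le1$, while $B_{\rm N}\sim\frac{2}{3\sqrt\pi}(2m)^{1/4}$ and $B^*\sim m/3$. Under ND, about $\sqrt{m/2}$ members of each group supply almost all of its investment. The optimal policy extracts two thirds of the winners' total value in the limit.
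\end{example}

\section{Contests among three or more groups ($n\ge3$)}\label{s:three}

With two symmetric groups and normal noise, each group operates at the inflection point of its probability of winning. With three or more, it operates in the convex region. A small bid is then never optimal, since if it pays for itself, a larger one pays more. The next result shows that polynomial growth is impossible whatever form the equilibrium noise takes.

\begin{proposition}\label{p:three}
Suppose $n\ge3$, $\omega<\vb/n$, and (\ref{tail}) holds. There is a constant $C$ such that, for all sufficiently large $m$, every symmetric ND equilibrium satisfies
\[
\vb/16\le B_{\rm N}\le C\log^3m .
\]
\end{proposition}

Optimal disclosure does not suffer this collapse. With full entry, the principal can apply the policy of Proposition \ref{p:opt} to two groups and ask the rest to bid zero. Whenever that policy stages a close race, both performances exceed $\vb$, so no outsider can profitably intervene. Hence $B^*$ is of order $m$ for every $n$.

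\section{Extensions}\label{s:ext}

\subsection{High outside options}

The threshold $\vb/2$ in Proposition \ref{p:two} cannot be raised. More generally, suppose $\omega>\vb/n$, and let $q=1-F(v^*)$. Every entrant must expect to win with probability at least $\omega/\vb$. The relations in (\ref{bessel}) below then give
\[
mq\,\bigl(\omega/\vb-1/n-e^{-mq}\bigr)_+^2\le1/4 .
\]
Thus $mq$ is bounded, and so is $B_{\rm N}\le nmq\vb$.

\subsection{Groups that stay out}

Suppose $n\ge3$, $0<\omega<\vb/2$, and (\ref{tail}) holds. Let two groups play a symmetric equilibrium of the two-group game while everyone else stays out. An outsider who enters earns at most $\vb\,\PP(X_1\le\vb)$, which tends to zero by Proposition \ref{p:two}. For large $m$, this profile is therefore an ND equilibrium, and it obeys the power law of Proposition \ref{p:two}. Symmetry across groups is thus essential in Proposition \ref{p:three}.

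\section{Concluding remarks}\label{s:conc}

Whether transparency within groups raises investment depends on the technology. It does when only the best shot counts. When investments add up and two large groups compete, it removes almost all investment. A principal with unrestricted signals does much better still, by informing players about how close the race is.

Our comparisons are asymptotic. They do not rank ND and WD for small groups, including the case $n=m=2$ simulated by BBR. We also leave open whether the logarithmic factor in Proposition \ref{p:three} can be removed, how ND and WD compare in symmetric equilibria with $n\ge3$, and what other asymmetric equilibria exist.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Al-Najjar, N., and R. Smorodinsky (2000). Pivotal players and the characterization of influence. \emph{Journal of Economic Theory} 92.

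Baik, K. H. (1993). Effort levels in contests: The public-good prize case. \emph{Economics Letters} 41.

Baik, K. H., I.-G. Kim, and S. Na (2001). Bidding for a group-specific public-good prize. \emph{Journal of Public Economics} 82.

Barbieri, S., D. Kovenock, D. Malueg, and I. Topolyan (2019). Group contests with private information and the ``weakest link.'' \emph{Games and Economic Behavior} 118.

Barbieri, S., and D. Malueg (2016). Private-information group contests: Best-shot competition. \emph{Games and Economic Behavior} 98.

Bergemann, D., and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11.

Boosey, L., P. Brookins, and D. Ryvkin (2025). Entry and disclosure in group contests. arXiv:2503.20092.

Brookins, P., and D. Ryvkin (2016). Equilibrium existence in group contests. \emph{Economic Theory Bulletin} 4.

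Csisz\'ar, I. (1984). Sanov property, generalized I-projection and a conditional limit theorem. \emph{Annals of Probability} 12.

Eliaz, K., and Q. Wu (2018). A simple model of competition between teams. \emph{Journal of Economic Theory} 176.

G\"otze, F., and A. Yu. Zaitsev (2018). Estimates for the closeness of convolutions of probability distributions on convex polyhedra. arXiv:1812.07473.

Katz, E., S. Nitzan, and J. Rosenberg (1990). Rent-seeking for pure public goods. \emph{Public Choice} 65.

Palfrey, T., and H. Rosenthal (1985). Voter participation and strategic uncertainty. \emph{American Political Science Review} 79.

Pogorelskiy, K. (2014). Correlated equilibria in voter turnout games. Working paper, Caltech.

Topolyan, I. (2014). Rent-seeking for a public good with additive contributions. \emph{Social Choice and Welfare} 42.

Zhang, J., and J. Zhou (2016). Information disclosure in contests: A Bayesian persuasion approach. \emph{Economic Journal} 126.
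\par}

\appendix
\section{Omitted proofs}\label{s:app}

We rescale values, bids and $\omega$ so that $\vb=1$. An optimal bid never exceeds the bidder's value. Constants $C$ may change from line to line and depend only on $n$, $F$ and $\omega$. In the asymptotic arguments, $m$ is sufficiently large. A sequence is \emph{negligible} if it is $O(m^{-A})$ for every $A$, and $\zeta$ denotes any such sequence.

\subsection{Proof of Proposition \ref{p:exist}}

A strategy is a probability measure on $[\underline v,1]\times(\{\text{out}\}\cup[0,1])$ with first marginal $F$. Strategies form a convex, weakly compact set. Perturb the game by adding independent $N(0,\delta^2)$ noise to each group's performance. Payoffs become continuous, so the Kakutani--Fan--Glicksberg theorem gives a symmetric equilibrium. At every point of its support, the action is optimal for the type. Take $\delta_k\to0$ and equilibria $\nu_k$ converging weakly to some $\nu$.

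\emph{Entrants' bids have no atoms under $\nu$.} Suppose that the bid $x_0$ has probability $a>0$. Choose $v_1>0$ with $F(v_1)\le a^{nm}/4$. For $y>0$, let $U$ be the set of bids at distance less than $y$ from $x_0$. Its probability under $\nu_k$ is at least $a-o(1)$. Let one player add $(2m+1)y$ to her bid whenever it lies in $U$. Conditional on all $nm$ players bidding in $U$, her group loses with probability $1-1/n\ge1/2$ before the deviation, and with probability $o(1)$ after it. The deviation never turns a win into a loss. Her gain is therefore at least
\[
v_1\bigl(a^{nm}/2-F(v_1)\bigr)-(2m+1)y-o(1),
\]
which is positive for small $y$ and large $k$, a contradiction. The same argument with $\delta_k=0$ applies to any symmetric equilibrium of the original game.

\emph{The limit is an equilibrium.} Under $\nu$, a tie with a rival group that has entrants has probability zero. Hence the probability $G(x)$ of winning with bid $x\ge0$ is continuous. Also, if $x_k\to x$, the probability of winning with $x_k$ in the $k$th game tends to $G(x)$. Every point in the support of $\nu$ is a limit of points in the supports of the $\nu_k$, so its action is optimal for its type.

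\emph{Structure.} If $x$ and $x'$ are optimal bids for $v<v'$, the two optimality conditions give $G(x')\ge G(x)$ and $x'-x\ge v(G(x')-G(x))\ge0$. So the optimal bid is unique for all but countably many types. Let $b_{\rm N}(v)$ be the largest one. The payoff from entry is continuous in $v$. If staying out has positive probability, then $G(0)>0$ and this payoff is strictly increasing. Thus entry follows a cutoff $v^*$. We have $v^*<1$, since a sole entrant wins for free. Finally, $b_{\rm N}$ is strictly increasing on $[v^*,1]$ because there are no atoms. \hfill$\square$

\subsection{Near ties under no disclosure}

Fix a symmetric equilibrium. Let $b=b(v)$ be a player's bid, set to zero if she stays out, and let $s=1/v-1$. Condition (\ref{tail}) says that $\PP(s\le y)\sim\lambda y^\alpha$. Let $S$ be the sum of her teammates' bids, let $X=S+b$, and let $Y$ be the highest rival performance. Define $G(x)=\PP(Y-S\le x)$ for all real $x$. For $x\ge0$, this is an entrant's probability of winning. Hence every entrant with $v>0$ satisfies
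\begin{equation}\label{ic}
G(x)-G(b)\le(1+s)(x-b)\qquad\text{for all }x\ge0 .
\end{equation}
Up to a null event, $X=Y$ only when nobody enters. The conditional expectations of $\one\{Y\le X\}$ given each of the $m$ members' values are independent copies of $G(b)$. Symmetry and Bessel's inequality therefore give
\begin{equation}\label{bessel}
\E G(b)=\frac1n+\Bigl(1-\frac1n\Bigr)F(v^*)^{nm},\qquad m\operatorname{Var}G(b)\le\frac14 .
\end{equation}
Put $\eta=m^{-1/(\alpha+2)}\log m$.

\begin{lemma}\label{l:ties}
Suppose $\omega<1/n$ and (\ref{tail}) holds. Then $v^*$ is bounded away from $1$, $\PP(X=Y)$ is negligible, and, uniformly in $r>0$,
\[
\PP(0<Y-X\le r)\le(1+3\eta)r+\zeta .
\]
\end{lemma}

\noindent\emph{Proof.} Fix $v_0\in(\max\{n\omega,\underline v\},1)$. If $v^*>v_0$, then $\PP(b=0)\ge F(v_0)>0$, and (\ref{bessel}) gives $G(0)\ge1/n-o(1)$. Type $v_0$ would then prefer to enter. So $v^*\le v_0$, which proves the first two claims.

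Let $p=\PP(s\le\eta)$, and let $N$ count the members of the group with $s\le\eta$. All of them enter. Applying (\ref{ic}) with $x=b+r$ and summing over these members,
\[
\E\bigl[N\one\{0<Y-X\le r\}\bigr]\le mp(1+\eta)r .
\]
By Chernoff's bound, $\PP(N<(1-\eta)mp)\le e^{-\eta^2mp/2}$. This is negligible, since $\eta^2mp\sim\lambda(\log m)^{\alpha+2}$. The claim follows from $(1+\eta)/(1-\eta)\le1+3\eta$. \hfill$\square$

\subsection{Proof of Proposition \ref{p:two}}

Write $\mu=\E b$, $\sigma^2=\operatorname{Var}b$, $\bb=b(1)$ and $\varphi(t)=\E e^{itb}$. Let $b'$ be an independent copy of $b$, and let $\|\cdot\|_2$ be the $L^2$ norm over types. Set
\[
\tau=m^{-10},\qquad h=m^{-5},\qquad\ell=m^{-1/2}\log m .
\]
Define a positive measure on $(0,\infty)$ by
\[
\rho(\dd t)=\pi^{-1}|\varphi(t)|^{2m-2}e^{-\tau^2t^2/2}\,\dd t .
\]
It is concentrated where $|\varphi|$ is close to one:
\begin{equation}\label{conc}
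\rho\{t:1-|\varphi(t)|^2>\ell^2\}\le\tau^{-1}e^{-(m-1)\ell^2}=\zeta .
\end{equation}

\paragraph{Step 1: The mass of $\rho$.} Let $k_\tau$ be the $N(0,\tau^2)$ density. Fourier inversion, symmetry of $Y-X$ and Lemma \ref{l:ties} give
\[
\int|\varphi|^2\dd\rho=\E k_\tau(Y-X)=\int_0^\infty\PP(|Y-X|\le r)\,(-k_\tau'(r))\,\dd r\le1+3\eta+\zeta .
\]
By (\ref{conc}) and $\ell^2=o(\eta)$,
\begin{equation}\label{mass}
\rho(0,\infty)\le1+4\eta .
\end{equation}
The density of $Y-S$ plus independent $N(0,\tau^2)$ noise is
\[
g(x)=\int\operatorname{Re}\bigl(e^{-itx}\varphi(t)\bigr)\rho(\dd t)\le2 .
\]
It follows that $\PP(|Y-S-x|\le\tau)\le g(x)/k_\tau(\tau)\le C\tau$ for all $x$. Hence $|G(x+y)-G(x)|\le C(|y|+\tau)$, and adding the noise changes $G$ by at most $C\tau$. Thus, for all $x$ and $y$,
\begin{equation}\label{smooth}
\Bigl|G(y)-G(x)-\int_x^yg\Bigr|\le C\tau .
\end{equation}

\paragraph{Step 2: Bids are small, and their variance is determined.} Since $|Y-X|\le m\bb$, Lemma \ref{l:ties} implies $\bb\ge1/(3m)$. For type $1$, (\ref{ic}) gives $G(\bb)-G(0)\ge\bb$. By (\ref{smooth}),
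\[
1-Cm\tau\le\frac1{\bb}\int_0^{\bb}g\le\int\Bigl|\frac{\sin(t\bb/2)}{t\bb/2}\Bigr|\rho(\dd t).
\]
The last integrand is at most $1-c\min\{1,t^2\bb^2\}$ for an absolute constant $c>0$. Comparing with (\ref{mass}), we obtain
\begin{equation}\label{spec}
\rho(0,\infty)=1+O(\eta),\qquad\int\min\{1,t^2\bb^2\}\,\rho(\dd t)\le C\eta .
\end{equation}
The density of $\rho$ is at most $1/\pi$, so $\rho(1,\infty)\ge1/2$. As $\bb\le1$, (\ref{spec}) yields $\bb^2\le C\eta\to0$. Let $\rho_0$ and $\rho_1$ be the restrictions of $\rho$ to $t\le1/\bb$ and $t>1/\bb$. By (\ref{spec}), their masses satisfy $|\rho_1|\le C\eta$ and $|\rho_0|\to1$.

Expanding $|\varphi(t)|^2=\E\cos t(b-b')$ gives
\[
1-\sigma^2t^2\le|\varphi(t)|^2\le1-\sigma^2t^2\bigl(1-t^2\bb^2/12\bigr).
\]
So the density of $\rho_0$ is at most $\pi^{-1}\exp(-\frac{11}{12}(m-1)\sigma^2t^2)$. Suppose $m\sigma^2\to L\in[0,\infty]$ along a subsequence. If $L=\infty$, then $|\rho_0|\to0$, which is impossible. Otherwise, the density converges pointwise to $\pi^{-1}e^{-Lt^2}$. Fatou's lemma excludes $L=0$, and dominated convergence gives $1=1/(2\sqrt{\pi L})$. Consequently,
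\begin{equation}\label{var}
m\sigma^2\to\frac1{4\pi},\qquad\int t^2\dd\rho_0\to2\pi,\qquad\int t^4\dd\rho_0\le C .
\end{equation}
Since $\bb\to0$, Lindeberg's theorem proves part (ii).

\paragraph{Step 3: An approximate first-order condition.} Split $g=g_0+g_1$ according to $\rho=\rho_0+\rho_1$. We have $g_0(x)=\int\E\cos t(x-b')\,\dd\rho_0$. By (\ref{var}), $|g_0'|\le C$ and
\[
g_0(x)=|\rho_0|-\kappa(x)\bigl[(x-\mu)^2+\sigma^2\bigr],\qquad\text{where }\kappa\to\pi\text{ uniformly on }[0,\bb].
\]
The function $g_1$ may oscillate, but it is nearly constant across equilibrium bids. To see this, let
\[
\gamma(y)=\E g_1(b+y)=\int|\varphi(t)|^2\cos(ty)\,\rho_1(\dd t).
\]
This function is even. Since $\|e^{itb}-\varphi(t)\|_2^2=1-|\varphi(t)|^2$, Minkowski's inequality and (\ref{conc}) give, for every $y$,
\begin{equation}\label{osc}
\|g_1(b+y)-\gamma(y)\|_2\le\int\sqrt{1-|\varphi|^2}\,\dd\rho_1\le C\eta\ell .
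\end{equation}
Define a number $\theta$ and a function $e$ of the type by
\[
\theta=|\rho_0|-1+\frac1h\int_0^h\gamma,\qquad e=\frac Cm+\frac1h\int_{-h}^h|g_1(b+y)-\gamma(y)|\,\dd y .
\]
Then $\theta\le4\eta$ by (\ref{mass}), and $\|e\|_2\le C\eta\ell$ by (\ref{osc}).

Apply (\ref{ic}) with $x=b+h$ and, if $b\ge h$, with $x=b-h$. Divide by $h$ and use (\ref{smooth}). Because $\gamma$ is even, the same $\theta$ appears in both inequalities:
\begin{align}
\kappa(b)(b-\mu)^2&\ge\theta-s-e\quad\text{for all types},\label{lo}\\
\kappa(b)(b-\mu)^2&\le\theta-s+e\quad\text{if }b\ge h.\label{up}
\end{align}
Here the term $C/m$ in $e$ absorbs $\kappa\sigma^2$ and the errors of order $h+\tau/h$. For non-entrants, (\ref{lo}) holds because $s$ is bounded away from zero.

By (\ref{up}), $\PP(b\ge h)\le\PP(s\le5\eta)+\PP(e\ge\eta)\to0$. The Cauchy--Schwarz inequality then gives $\mu\le h+o(\sigma+\mu)$. Hence $\mu=o(m^{-1/2})$ and $m\,\E b^2\to1/(4\pi)$. In particular, $\|(b-\mu)^2-b^2\|_2=o(1/m)$. Enlarging $e$, we may thus replace $(b-\mu)^2$ by $b^2$ in (\ref{lo}) and (\ref{up}). Since $e\ge\kappa h^2$, it follows that
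\begin{equation}\label{foc}
|\kappa(b)b^2-(\theta-s)_+|\le e,\qquad\E e^2\le C\eta^2\ell^2=o(\varepsilon_m^{\alpha+2}).
\end{equation}
The last equality holds because $2/(\alpha+2)>1/(\alpha+1)$.

\paragraph{Step 4: Solving for the bids.} Let $R=\max\{\theta,\varepsilon_m\}$, which tends to zero, and let $p\in\{1/2,1\}$. By (\ref{foc}) and H\"older's inequality,
\[
\E\bigl[\,|(\kappa b^2)^p-(\theta-s)_+^p|\,;\,s\le2R\bigr]\le(\E e^2)^{p/2}(CR^\alpha)^{1-p/2}=o(R^{\alpha+p}).
\]
If $s>2R$, then either $b<h$ or, by (\ref{up}), $e\ge R+\kappa b^2$. Therefore
\[
\E\bigl[(\kappa b^2)^p;\,s>2R\bigr]\le Ch^{2p}+R^{p-2}\E e^2=o(R^{\alpha+p}).
\]
Evaluating $\E(\theta-s)_+^p$ by means of (\ref{tail}), we find
\begin{equation}\label{mom}
\E(\kappa b^2)^p=\lambda\,\frac{\Gamma(p+1)\Gamma(\alpha+1)}{\Gamma(\alpha+p+1)}\,\theta_+^{\alpha+p}+o(R^{\alpha+p}).
\end{equation}
For $p=1$, the left side is asymptotic to $1/(4m)=\lambda\varepsilon_m^{\alpha+1}/(\alpha+1)$. Hence $\theta\sim\varepsilon_m$. For $p=1/2$, (\ref{mom}) now gives
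\[
B_{\rm N}=2m\,\E b\sim m\lambda\,\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+3/2)}\,\varepsilon_m^{\alpha+1/2}=\frac{\Gamma(\alpha+2)}{4\,\Gamma(\alpha+3/2)}\,\varepsilon_m^{-1/2},
\]
which is part (iii).

Finally, for fixed $0<u_1<u_2$, the event $u_1\le s/\varepsilon_m\le u_2$ has probability of order $\varepsilon_m^\alpha$. By (\ref{foc}), it contains a type with $e=o(\varepsilon_m)$. For this type, $\pi b^2/\varepsilon_m=(1-s/\varepsilon_m)_++o(1)$. Taking such intervals arbitrarily close to $u$ on either side, and using monotonicity of $b$, proves part (i). \hfill$\square$

\subsection{Proof of Proposition \ref{p:opt}}

Index the $2m$ players by $j$. Let $D=X_1-X_2$, and let $D_j=\pm D$ be the lead of player $j$'s group. Put $W(d)=\one\{d>0\}+\frac12\one\{d=0\}$.

\paragraph{Upper bound} Fix any policy and equilibrium, with bids $b_j$ and investment $B$. Incentive constraints hold conditional on $(v_j,b_j)$, so they can be weighted by nonnegative functions of these variables. The deviation to zero, weighted by $b_j/v_j$, gives
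\[
\E(b_j^2/v_j)\le\E\bigl[b_j\bigl(W(D_j)-W(D_j-b_j)\bigr)\bigr]\le\E\bigl[b_jW(D_j);\,|D|\le1\bigr].
\]
Since $\sum_jb_jW(D_j)=(X_1+X_2+|D|)/2$,
\begin{equation}\label{ub1}
\sum_j\E(b_j^2/v_j)\le(B+1)/2 .
\end{equation}

Let $y=m^{-1/4}$ and $Z=W(D)-W(D-y)\in[0,1]$. This is the probability of winning that group 1 loses when it bids $y$ less, and also the probability that group 2 gains when it bids $y$ more. Fix $\delta\in(0,1)$. Let $N$ count the members of group 2 with value at least $1-\delta$. Their upward deviations imply $(1-\delta)\E(NZ)\le y\,\E N$. Since $|\operatorname{Cov}(N,Z)|\le\sqrt m$,
\[
\E Z\le y/(1-\delta)+O(m^{-1/2}).
\]
Next, consider deviations down by $y$ for members of group 1 with $b_j\ge y$, weighted by $v_j$. With sums taken over group 1,
\[
y\sum\E(v_j;\,b_j\ge y)\le\E\Bigl(Z\sum v_j^2\Bigr)\le m\,\E(v^2)\,\E Z+\sqrt m .
\]
The same argument applies with the groups exchanged. Summing over both groups,
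\begin{equation}\label{ub2}
\sum_j\E(v_j;\,b_j\ge y)\le\frac{2m\,\E(v^2)}{1-\delta}+O(m^{3/4}).
\end{equation}
We have $B-2my\le\sum_j\E(b_j;\,b_j\ge y)$. By Cauchy--Schwarz, the square of this sum is at most the product of the left sides of (\ref{ub1}) and (\ref{ub2}). Letting $m\to\infty$ and then $\delta\to0$ gives $\limsup B^*/m\le\E(v^2)$.

\paragraph{The policy} Fix rational numbers $\underline v<v_L<v_M<v_H<1$ and put $\beta=v_L/2$. In each group, call the first $\lceil m^{0.75}\rceil$ players \emph{reserves} and the others \emph{regulars}. For $|d|\le1/2$, let $I(d)$ be the sum of $(v_j/2)\one\{|d|\le v_j/2\}$ over the regulars of group 1, minus the same sum for group 2.

Let $K=\lceil m^{0.7}\rceil$. Let $\mathcal E$ be the event that $\sup_d|I(d)|\le m^{0.6}$ and that each group has at least $K$ reserves with values in $[v_L,v_M)$ and at least $K$ with values in $(v_M,v_H]$. The Dvoretzky--Kiefer--Wolfowitz inequality and integration by parts show that $\sup|I|$ is of order $\sqrt m$ in probability. Hence $\PP(\mathcal E)\to1$. Outside $\mathcal E$, the principal discloses everything and the leaders compete as under FD.

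On $\mathcal E$, she sends each player a recommended bid. She draws $\Delta$ uniformly from $[-1/2,1/2]$, independently of values. A regular with value $v$ is told to bid $v/2$ if $|\Delta|\le v/2$, and zero otherwise. The reserves are used to make $D=\Delta$, as follows.

For $v\in[v_L,1]$, define
\[
\psi_v(d)=\begin{cases}1,&|d|\le\beta,\\ (v-2\beta)/(1-2\beta),&\beta<|d|\le1/2.\end{cases}
\]
This function is affine in $v$, takes values in $[0,1]$, and integrates to $v$. In each group, form $K$ disjoint pairs of reserves, each with one member from each of the two value ranges. Within a pair, choose weights $a_j\ge0$ with $\sum a_j=1$ and $\sum a_jv_j=v_M$. Choose an integer $L\sim m^{0.65}$ for which $L(d)=L\psi_{v_M}(d)$ is integer-valued, and put
\[
z=\frac{\Delta-I(\Delta)}{2\beta L(\Delta)} .
\]
For large $m$, we have $|z|\le1/4$ and $2L\le K$.

Draw $L(\Delta)$ independent uniform variables $U$ on $[0,1]$. For each of them, group 1 must supply $\beta(U+\frac12+z)$ and group 2 must supply $\beta(U+\frac12-z)$. Split each such amount $\beta t$ into two pieces, $\beta\lfloor t\rfloor$ and $\beta(t-\lfloor t\rfloor)$. Assign a group's $2L(\Delta)$ pieces to distinct pairs uniformly at random. Within a pair, recommend the piece to member $j$ with probability $a_j\psi_{v_j}(\Delta)/\psi_{v_M}(\Delta)$. These probabilities sum to one because $\psi_v$ is affine in $v$. All other reserves are told to bid zero. If everyone obeys, then
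\[
D=I(\Delta)+2\beta zL(\Delta)=\Delta .
\]

\paragraph{Obedience} A regular told to bid $v/2$ believes that $D_j$ is uniform on $[-v/2,v/2]$. She is indifferent among all bids in $[0,v]$. A regular told to bid zero wins with probability $1/2$. She must spend more than $v/2$ to change the outcome, and she can gain at most $v/2$.

For a reserve, we verify obedience conditional on all reserves' values. Given these values and $\mathcal E$, the variable $I(d)$ has mean zero, because the two groups' regulars can be exchanged. Given $z$, a fractional piece is uniform on $[0,\beta)$. An integer piece equals $\beta$ with probability $\frac12+z$ in group 1 and $\frac12-z$ in group 2, and is zero otherwise. So, conditional on $D_j=d$, a paired reserve is told a uniformly distributed bid in $(0,\beta)$ with probability $La_j\psi_{v_j}(d)/K$. She is told to bid $\beta$ with probability
\[
\frac{La_j}{2K}\,\psi_{v_j}(d)\Bigl(1+\frac{d}{\beta L(d)}\Bigr).
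\]
The functions $\psi_{v_j}(d)$ and $L(d)$ are even. After a positive recommendation, her posterior density of $D_j$ is therefore
\[
\frac{\psi_{v_j}(d)}{v_j}\qquad\text{or}\qquad\frac{\psi_{v_j}(d)}{v_j}\Bigl(1+\frac d{\beta L(d)}\Bigr).
\]
Both are at most $1/v_j$ for $d<0$, so raising the bid does not pay. Both are at least $1/v_j$ on $[0,\beta]$, so lowering it does not pay.

After a zero recommendation, a paired reserve's posterior density is at most $(1-2L/K)^{-1}\le1/v_H\le1/v_j$. An unpaired reserve's posterior density is $1\le1/v_j$. Neither gains from bidding.

Obedience is thus an equilibrium. The regulars alone invest $(2m-o(m))\,\E(v^2/2;\,\mathcal E)\sim m\,\E(v^2)$ in expectation. \hfill$\square$

\subsection{Proof of Proposition \ref{p:three}}

We will show that, in equilibrium, enlarging all groups by one member must lower the probability of being pivotal by roughly a constant times its square. The next lemma limits how fast this probability can fall.

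\begin{lemma}\label{l:slow}
Let $\xi$ take values in $\{0,1,\ldots,N^{11}\}$. Let $\Psi:\mathbb Z^n\to[0,1]$ be unchanged when the same integer is added to all coordinates. Let $p_j$ be the expectation of $\Psi$ at $n$ independent sums, each of $j$ independent copies of $\xi$. There are constants $C$ and $N_0$, depending only on $n$, such that for $N\ge N_0$,
\[
|p_{N+1}-p_N|\le C\,\frac{\log^3N}{N}\,\bigl(p_N+N^{-2}\bigr).
\]
\end{lemma}

\noindent\emph{Proof.} Let $J=\lfloor N/(30n^2\log N)\rfloor$. We first show that
\begin{equation}\label{harnack}
p_{N+d}\le2p_N+N^{-2}\qquad\text{for }d=1,\ldots,J.
\end{equation}
Let $P_j$ be the probability mass function of a sum of $j$ copies of $\xi$. Call $z$ \emph{typical} if $P_{N+d}(z)\ge N^{-15}$. A sum takes at most $3N^{12}$ values. Hence all $n$ sums are typical except with probability at most $N^{-2}$.

Conditional on a typical sum $z$, the $N+d$ summands have relative entropy at most $15\log N$ with respect to their product law. They are exchangeable and contain at least $N/d$ disjoint blocks of size $d$. By superadditivity of relative entropy, each block has relative entropy at most $15d\log N/N\le1/(2n^2)$. The sum of a block has conditional mass function $P_d(r)w_z(r)$, where $w_z(r)=P_N(z-r)/P_{N+d}(z)$. Pinsker's inequality gives
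\[
\sum_rP_d(r)\bigl(1-w_z(r)\bigr)_+\le\frac1{2n}.
\]
By the invariance of $\Psi$, we have $p_N=\sum_{z_1,\ldots,z_n}\Psi(z_1,\ldots,z_n)\prod_kP_N(z_k-r)$ for every $r$. Average over $r$ with weights $P_d(r)$, keep only typical $z_k$, and use $\prod_kw_{z_k}\ge1-\sum_k(1-w_{z_k})_+$. This gives $p_N\ge\frac12(p_{N+d}-N^{-2})$, which is (\ref{harnack}).

Next, we approximate $p_{N+d}$ by a polynomial in $d$. Let $\phi$ be the characteristic function of $\xi$. For $t_1+\cdots+t_n=0$, put $\Phi=\prod_k\phi(t_k)$ and $\chi_k=e^{it_k\xi}-\phi(t_k)$. Then
\[
1=\E\prod_k\bigl(\phi(t_k)+\chi_k\bigr).
\]
In the expansion of this product, terms with exactly one factor $\chi_k$ have mean zero. Moreover, $|\chi_k|\le2$ and $\E|\chi_k|^2=1-|\phi(t_k)|^2\le2(1-|\Phi|)$. Applying Cauchy--Schwarz to the terms with at least two such factors gives
\begin{equation}\label{sector}
|1-\Phi|\le4^n(1-|\Phi|).
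\end{equation}
The function $\Psi$ depends only on the $n-1$ differences $z_k-z_n$. For sums of $j\le2N$ terms, these differences have characteristic function $\Phi^j$ and lie in a fixed set of at most $N^{13n}$ points. By Fourier inversion, $p_j=\int\Phi^j\dd M$ for a complex measure $M$ that does not depend on $j$ and has total variation at most $N^{13n}$. Hence, for $d=0,\ldots,J$,
\[
p_{N+d}=\sum_{k\ge0}\binom dk\int\Phi^N(\Phi-1)^k\,\dd M .
\]
By (\ref{sector}) and $u^ke^{-Nu}\le k!/N^k$, the $k$th term has absolute value at most $N^{13n}(4^nJ/N)^k\le N^{13n}2^{-k}$. Truncate the sum at $K=\lceil(13n+2)\log_2N\rceil$. This gives a real polynomial $Q$ of degree at most $K$ with $Q(0)=p_N$, $Q(1)=p_{N+1}$ and $|Q(d)-p_{N+d}|\le N^{-2}$.

By (\ref{harnack}), $|Q|\le\Lambda:=2p_N+2N^{-2}$ at the integers in $[0,J]$. Markov's inequality for polynomials gives, with maxima over $[0,J]$,
\[
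\max|Q'|\le\frac{2K^2}J\max|Q|\le\frac{2K^2}J\bigl(\Lambda+\max|Q'|\bigr).
\]
For large $N$, it follows that $|Q(1)-Q(0)|\le\max|Q'|\le4K^2\Lambda/J$. \hfill$\square$

\medskip
We now prove the proposition. By Lemma \ref{l:ties},
\[
\PP(Y\le1/8)\le\PP(Y-X\le1/8)\le1/n+1/8+o(1)<1/2 .
\]
Hence $B_{\rm N}\ge\E Y\ge1/16$.

For the upper bound, let $\tau=m^{-10}$ and $\xi=\lfloor b/\tau\rfloor$. Let $H_j$ be the cdf of the sum of $j$ independent copies of $\xi$ and an independent uniform variable on $[0,1]$. Each $H_j$ is continuous. Define
\[
w_j=\int H_m^{n-1}\dd H_j,\qquad a=w_m-w_{m-1},\qquad p_j=\int H_j^{n-1}\dd H_{j+1}-\frac1n .
\]
With rounded bids, $w_j$ is the probability that $j$ members beat $n-1$ groups of size $m$. In particular, $w_m=1/n$ and $p_m=w_{m+1}-w_m$. The number $p_j$ is the probability that one additional member is pivotal when all groups have size $j$. It has the form required by Lemma \ref{l:slow}, with $\Psi$ equal to this probability conditional on the $n$ integer sums.

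\paragraph{Step 1: Equilibrium implies diminishing returns to members.} Put $y=(m+1)\tau$ and $r=2\sqrt y$. Comparing rounded and actual bids gives $w_{m+1}\le\E G(b+b'+y)$ and $w_{m-1}\le G(y)$, where $b'$ is an independent copy of $b$. We claim that the bids $b,b'$ of any types $v\ge v'$ satisfy
\begin{equation}\label{subadd}
G(b+b'+y)+G(y)\le G(b+r)+G(b'+r)+r .
\end{equation}
If $v'\ge\max\{v^*,\sqrt y\}$, this follows by adding two instances of (\ref{ic}):
\[
G(b+b'+y)\le G(b)+\frac{b'+y}{v},\qquad G(y)\le G(b')+\frac{y-b'}{v'} .
\]
Otherwise $b'\le\sqrt y$, and (\ref{subadd}) follows from monotonicity of $G$.

Every type also satisfies $b\le y+G(b+r)-G(y)$. This is immediate if $b\le y$, and follows from (\ref{ic}) with $x=y$ if $b>y$. By Lemma \ref{l:ties}, $\E G(b+r)\le1/n+O(m^{-4})$. Taking expectations in the two inequalities gives
\begin{equation}\label{dim}
p_m\le a+O(m^{-4}),\qquad\E b\le a+O(m^{-4}).
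\end{equation}

\paragraph{Step 2: A third group implies increasing returns.} Let $V=H_{m-1}-H_m\ge0$. Then
\[
a=(n-1)\int H_m^{n-2}V\,\dd H_m,\qquad p_{m-1}=\int\bigl[(H_m+V)^{n-1}-H_m^{n-1}\bigr]\dd H_m .
\]
Since $n\ge3$, the binomial theorem and Cauchy--Schwarz give
\begin{equation}\label{inc}
p_{m-1}-a\ge\binom{n-1}2\int H_m^{n-3}V^2\,\dd H_m\ge\binom{n-1}2\Bigl(\frac a{n-1}\Bigr)^2\ge\frac{a^2}4 .
\end{equation}

\paragraph{Step 3: Conclusion.} Lemma \ref{l:slow} with $N=m-1$ gives $(1-\delta)p_{m-1}\le p_m+O(m^{-2})$, where $\delta=C\log^3m/m$. Together with (\ref{dim}) and (\ref{inc}), this implies
\[
(1-\delta)(a+a^2/4)\le a+O(m^{-2}).
\]
Therefore $a^2/8\le\delta a+O(m^{-2})$, and so $a=O(\delta)$. By (\ref{dim}), $B_{\rm N}=nm\,\E b=O(\log^3m)$. \hfill$\square$

\end{document}
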